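\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Global attraction to the plasma sheath]{Global attraction to the plasma sheath for the full Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plasma sheath, Bohm criterion, entropy solution, large data, relative energy method.}

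\begin{abstract}
We study the full Euler-Poisson system for ions on a half line with an absorbing wall at a small attracting potential. Under the Bohm criterion, including its marginal case, we prove that every entropy solution of finite relative energy converges locally to the stationary sheath. The initial data may be arbitrarily large, no weight is imposed, and shocks and vacuum are allowed. When the far-field speed falls slightly short of the Bohm speed, so that no stationary solution exists, every such solution restores the criterion with equality: it develops a rarefaction wave, and near the wall it converges in time average to a marginal sheath. Global solutions are constructed for bounded isentropic data of any size. The key point is that the sum of the electron pressure and the Maxwell stress is, at each point, a convex functional of the specific volume of the ions.
\end{abstract}

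\maketitle

\section{Introduction}

A plasma in contact with a negatively charged wall develops a layer of positive space charge, called the sheath. In the fluid description the sheath is a stationary solution of the Euler-Poisson system, and it exists when the ions arrive at least at the ion-acoustic speed. This is the Bohm criterion, cf.~\cite{Ri}. Two questions underlie the subject. Does the sheath form, whatever the initial state of the plasma? And why should the ions arrive with the required speed? The known stability theorems treat smooth solutions that start close to the sheath. Here we address both questions for data of arbitrary size.

With the ion mass and the Boltzmann constant scaled to one, the full Euler-Poisson system on $\R_+=\{x>0\}$ reads
\begin{equation}\label{EP}
\left\{\begin{aligned}
&n_t+(nu)_x=0,\\
&(nu)_t+(nu^2+p)_x=n\phi_x,\\
&W_t+(Wu+pu)_x=nu\phi_x,\\
&\phi_{xx}=n-e^{-\phi}.
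\end{aligned}\right.
\end{equation}
Here $n$, $u$ and $T$ are the density, velocity and temperature of the ions, and $-\phi$ is the electrostatic potential. For a fixed $\gamma>1$ we set $c_v=1/(\gamma-1)$, $c_p=\gamma c_v$ and
\[
p=nT,\qquad W=\tfrac12nu^2+c_vp,\qquad s=c_v\log(T/T_\infty)-\log n .
\]
The data are
\begin{equation}\label{data}
(n,u,T)|_{t=0}=(n_0,u_0,T_0),\quad \phi(t,0)=\phi_b,\quad (n,u,T,\phi)|_{x=\infty}=(1,u_\infty,T_\infty,0),
\end{equation}
with $T_\infty>0$. The \emph{Bohm criterion} is
\begin{equation}\label{Bohm}
u_\infty\le-\sqrt{\gamma T_\infty+1}.
\end{equation}

We first describe the stationary solution. Let $\lambda(v)=(\gamma T_\infty v^{-\gamma-1}+v^{-2})^{1/2}$. If \eqref{Bohm} holds, put $v_*=1$ and $u_*=u_\infty$. Otherwise let $v_*>1$ be the unique solution of
\[
u_*:=u_\infty-\int_1^{v_*}\lambda(v)\,dv=-v_*\lambda(v_*).
\]
In both cases the \emph{edge state} and its ion flux are given by
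\[
n_*=1/v_*,\qquad T_*=T_\infty v_*^{1-\gamma},\qquad \phi_*=\log v_*,\qquad J=-n_*u_* .
\]
In the second case $u_*=-\sqrt{\gamma T_*+1}$, so the edge state satisfies the Bohm criterion with equality. For $\phi_b>\phi_*$ the \emph{sheath} $(\tilde n,\tilde u,\tilde T,\tilde\phi)(x)$ is defined by
\begin{equation}\label{sheath}
\left\{\begin{aligned}
&\tilde n\tilde u=-J,\quad \tilde T=T_\infty\tilde n^{\gamma-1},\quad \tfrac12\tilde u^2+c_p\tilde T-\tilde\phi=\tfrac12u_*^2+c_pT_*-\phi_*,\\
&\tilde\phi_x=-\sqrt{2V(\tilde\phi)},\qquad \tilde\phi(0)=\phi_b .
\end{aligned}\right.
\end{equation}
The first line determines $\tilde n\le n_*$ as a function of the potential, and $V(\phi)=\int_{\phi_*}^{\phi}(\tilde n(\xi)-e^{-\xi})\,d\xi$ is the Sagdeev potential. The sheath tends to the edge state as $x\to\infty$. Under \eqref{Bohm} it is the stationary solution studied in \cite{DYZ}.

Large solutions may form shocks, so we work with weak solutions. The wall absorbs the ions, that is, there is vacuum behind it. The boundary states compatible with this in the sense of \cite{DL} are the vacuum and the states of sonic or supersonic outflow. Accordingly, let $\CK\subset\R^4$ be the closed convex hull of the outgoing fluxes
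\[
\big(nU,\ nU^2+nT,\ nU(\tfrac12U^2+c_pT),\ nUs\big),\qquad n>0,\quad T>0,\quad U\ge\sqrt{\gamma T}.
\]

\begin{definition}\label{def}
Let $n\ge0$ and $T\ge 0$, with $T>0$ where $n>0$. We call $(n,u,T,\phi)$ an \emph{entropy solution} of \eqref{EP}, \eqref{data} if the following hold.

(i) For every $\tau>0$, the functions $n,u,T,ns$ are bounded on $[0,\tau]\times\R_+$, and $(n-1,u-u_\infty,T-T_\infty)\in L^\infty(0,\tau;L^2)$. The initial data have the same properties.

(ii) $\phi(t)\in H^2(\R_+)$ solves the Poisson equation with $\phi(t,0)=\phi_b$.

(iii) There is a locally bounded function $(j,\Pi,Q,S)(t)\in\CK$ such that, for all Lipschitz $\chi\ge0$ with compact support in $[0,\infty)^2$, the quantity
\[
\iint(f\chi_t+g\chi_x+h\chi)\,dxdt+\int (f\chi)|_{t=0}\,dx+\int g_b\,\chi(t,0)\,dt
\]
vanishes for $(f,g,h,g_b)=(n,nu,0,-j)$ and $(nu,nu^2+p,n\phi_x,\Pi)$, and is nonnegative for $(W,Wu+pu,nu\phi_x,-Q)$ and $(-ns,-nsu,0,S)$.
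\end{definition}

Thus $j\ge0$ is the ion flux into the wall. Energy-conserving solutions are included. By allowing an energy inequality we also include the entropy solutions of the isentropic system. The bounds in (i) may grow with $\tau$ and will not enter any estimate. We write
\[
\Phi(r)=r-1-\log r,\qquad\Lambda(r)=r\log r-r+1,\qquad\Gamma(r)=\min\{r^2,|r|\},
\]
and measure the data by
\[
\CE_0=\int_{\R_+}\Big\{\tfrac12n_0(u_0-u_\infty)^2+c_vT_\infty n_0\Phi(T_0/T_\infty)+T_\infty\Lambda(n_0)\Big\}dx<\infty .
\]

\begin{theorem}[Formation of the sheath]\label{thm1}
Given $\gamma>1$, $T_\infty>0$ and $K>0$, there are constants $\delta_0,C>0$ with the following property. Assume \eqref{Bohm}, $|u_\infty|\le K$ and $0<\phi_b\le\delta_0$. Then every entropy solution satisfies
\begin{equation}\label{t1a}
\int_0^\infty\big\{\Gamma(j(t)-J)+|\phi_x(t,0)-\tilde\phi_x(0)|^2\big\}dt\le C(1+\CE_0),
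\end{equation}
and for every $L>0$, as $t\to\infty$,
\begin{equation}\label{t1b}
\|\phi(t)-\tilde\phi\|_{C^1([0,L])}+\int_t^{t+1}\!\!\int_0^L\big(|n-\tilde n|+n|u-\tilde u|^2+|p-\tilde p|\big)dxdt'\to0 .
\end{equation}
\end{theorem}

If $\gamma T_\infty<u_\infty^2<\gamma T_\infty+1$ and $\phi_b\ne0$, there is no $C^1$ stationary solution \cite[Proposition 1.1]{DYZ}. The next theorem shows what happens instead. Let $(\bar n,\bar u,\bar T)(x/t)$ be the centered rarefaction wave from the edge state to the far field, given by $\bar T=T_\infty\bar n^{\gamma-1}$ and
\[
\bar u=u_\infty-\int_1^{1/\bar n}\lambda(v)\,dv,\qquad \bar u+\sqrt{\gamma\bar T+1}=\min\big\{x/t,\ u_\infty+\sqrt{\gamma T_\infty+1}\big\}.
\]

\begin{theorem}[Selection of the Bohm criterion]\label{thm2}
Given $\gamma>1$ and $T_\infty>0$, there is $\delta_0>0$ with the following property. Assume that \eqref{Bohm} fails and that $\phi_*<\phi_b\le\delta_0$. Then for every entropy solution and every $L>0$, as $\tau\to\infty$,
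\begin{equation}\label{t2a}
\frac1\tau\int_0^\tau\Big(\Gamma(j-J)+\min\big\{1,\|n-\tilde n\|_{L^1(0,L)}+\|\phi-\tilde\phi\|_{C^1([0,L])}\big\}\Big)dt\to0 .
\end{equation}
In particular, the mean ion flux into the wall tends to the Bohm flux $n_*\sqrt{\gamma T_*+1}$. Moreover, as $\tau\to\infty$ outside a null set,
\begin{equation}\label{t2b}
\frac1\tau\int_0^{L\tau}\big(|n-\bar n|+n|u-\bar u|^2+|p-\bar n\bar T|\big)(\tau,x)\,dx\to0 .
\end{equation}
\end{theorem}

Since $\phi_*\to0$ as $u_\infty$ decreases to $-\sqrt{\gamma T_\infty+1}$, this theorem applies to a nonempty open set of $(u_\infty,\phi_b)$.

\begin{theorem}[Global existence]\label{thm3}
Let $u_\infty$ and $\phi_b$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}. For all bounded $n_0\ge0$ and $u_0$ with $(n_0-1,u_0-u_\infty)\in L^2$, and $T_0=T_\infty n_0^{\gamma-1}$, there is an entropy solution with $s\equiv0$.
\end{theorem}

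The threshold $\delta_0$ does not depend on the solution. The sign of $\phi_b$ matters. Indeed, for $u_\infty$ slightly below $-\sqrt{\gamma T_\infty+1}$ the Sagdeev potential has a simple zero $\phi_-<0$ near the origin, and each $\phi_b\in(\phi_-,0)$ carries two stationary solutions. We do not remove the smallness of $\phi_b$, and we obtain no rate in \eqref{t1b}. For large non-isentropic data we do not construct solutions; Theorems \ref{thm1} and \ref{thm2} apply to all that exist.

We now recall the related work and explain the main points of the proof. Ambroso \cite{Am} observed numerically that solutions approach a sheath. Suzuki \cite{Su} proved asymptotic stability for isothermal ions, and Nishibata-Ohnawa-Suzuki \cite{NOS} did so under the exact Bohm criterion. Duan-Yin-Zhu \cite{DYZ}, our starting point, treated the full system \eqref{EP}. There are extensions to curved walls \cite{ST}, several dimensions \cite{YYZ}, charging walls \cite{YZZ} and kinetic ions \cite{STZ}; see also \cite{GHR} for the quasineutral limit. These stability results all require a small wall potential and a smooth perturbation that is small in a weighted norm. Without weights one should not expect smoothness to persist: Holmer-Zhang \cite{HZ} proved gradient blow-up from arbitrarily small Sobolev data for isothermal ions on the line. Global weak solutions of the isothermal system go back to Cordier-Peng \cite{CP}. To our knowledge, no earlier result shows that the sheath attracts large solutions.

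Weights do not help for large data, because the energy flux is cubic and has no sign. We use instead the fact that the sheath accelerates the ions, and so acts as a standing rarefaction wave. In gas dynamics, the relative energy \cite{Da,Di1} with respect to a rarefaction wave decreases because the pressure is convex in the specific volume, cf.~\cite{CFL}. In \eqref{EP} the force is $n\phi_x=-P_x$, where
\[
P=e^{-\phi}-\tfrac12\phi_x^2
\]
is the \emph{electric pressure}. It is nonlocal, and its second term is concave in the field. Nevertheless, Proposition \ref{convex} shows that $P$ is pointwise convex in the specific volume. Convexity of the \emph{energy} in Lagrangian variables is familiar \cite{Mc,GKL}, but this property of its derivative appears to be new.

A second difficulty is that in mass coordinates the wall moves with the unknown speed $j$, which may be large. As in the theory of shocks \cite{LV}, we shift the reference profile. The shift is a Lipschitz truncation, in the spirit of \cite{AF}, of the absorbed mass. We also correct the reference velocity so that the shift produces no term in $u$, for which no dissipation is available.

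Section \ref{sec2} contains the convexity result. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. The Appendix gives three basic lemmas and the proof of Theorem \ref{thm3}.

\medskip
\noindent{\it Notations.} The constants $c,C>0$ depend only on $\gamma$, $T_\infty$ and $K$, and $\phi_b$ is always assumed small in terms of them. We write $v=1/n$, $E=\phi_x$, $n_e=e^{-\phi}$. The subscript $b$ denotes values at the wall, and $\zeta=E_b-\tilde E_b$. Integrals in a mass coordinate $y$ or $z$ are defined by $dy=dz=n\,dx$ and $v\,dy=dx$. Thus they include the vacuum, with
\[
(v-\hat v)\,dy=(1-n\hat v)\,dx,\qquad\Phi(v/\hat v)\,dy=\hat v^{-1}\Lambda(n\hat v)\,dx .
\]
Except in \eqref{t1b}, \eqref{t2a} and the statements leading directly to them, the sheath is regarded as a function of its own mass coordinate $z=\int_0^x\tilde n$, continued to $z\ge-1$. We put
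\[
\omega=\frac{d\tilde u}{dz}>0,\qquad k=-J\tilde E>0,\qquad\tilde U=-\tilde u_b .
\]
Their properties are listed in Lemma \ref{Lsheath}.

\section{Convexity of the electric pressure}\label{sec2}

Let a prime denote the derivative in the mass coordinate. The Poisson equation becomes
\begin{equation}\label{PB}
\phi'=vE,\qquad E'=1-vn_e .
\end{equation}
It follows that $P'=-E$ and
\begin{equation}\label{Pv}
n_e=P+\tfrac12P'^2,\qquad v=(1+P'')/n_e .
\end{equation}
Conversely, any $P\in W^{2,\infty}$ for which these two functions are positive defines a solution of \eqref{PB}. A variation $q$ of $P$ corresponds to the variation $-\CL q$ of $v$, where
\[
\CL q=-(q'/n_e)'+vq/n_e .
\]

\begin{proposition}\label{convex}
Let $I=[y_-,y_+]$ and $E_+-E_-<|I|$. For each $v\in L^\infty(I)$ with a positive lower bound, \eqref{PB} has a unique solution with $E(y_\pm)=E_\pm$. For every $y\in I$, the map $v\mapsto P(y)$ is convex.
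\end{proposition}

\begin{proof}
The solution is the minimizer on $H^1(I)$ of the coercive and strictly convex functional
\[
\int_I\Big(\frac{\phi'^2}{2v}+\phi+ve^{-\phi}\Big)dy-E_+\phi(y_+)+E_-\phi(y_-).
\]
It depends smoothly on $v$ by the implicit function theorem. Let dots denote derivatives along a line with $\dot v=\nu$. Then $\dot E=\ddot E=0$ at $y_\pm$, and
\begin{align*}
\dot\phi'&=v\dot E+\nu E,& \dot E'&=n_e(v\dot\phi-\nu),\\
\ddot\phi'&=v\ddot E+2\nu\dot E,& \ddot E'&=n_e(v\ddot\phi-v\dot\phi^2+2\nu\dot\phi).
\end{align*}
We introduce
\[
H=-\ddot\phi-\frac{\dot E^2}{n_e},\qquad F=-\ddot E-2\dot\phi\dot E-\frac{E\dot E^2}{n_e}.
\]
We differentiate these, using $n_e'=-vEn_e$ and $\dot P=-n_e\dot\phi-E\dot E$. All terms containing $\nu$ cancel, and we obtain
\begin{equation}\label{HF}
H'=vF,\qquad F'=vn_eH-g,\qquad F(y_\pm)=0,\qquad g:=\frac{\dot E^2+v\dot P^2}{n_e}\ge0 .
\end{equation}
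Moreover, $\ddot P=n_e\dot\phi^2-n_e\ddot\phi-\dot E^2-E\ddot E$ gives
\[
\ddot P=\frac{\dot P^2}{n_e}+(n_eH+EF).
\]
It remains to show that the last bracket is nonnegative.

Let $(H_\pm,F_\pm)$ solve the system in \eqref{HF} with $g=0$ and with the value $(1,0)$ at $y_\pm$. Then $H_\pm\ge1$ and $F_-\ge0\ge F_+$ on $I$, and $\mathcal W=F_-H_+-F_+H_-$ is a positive constant. By \eqref{PB},
\[
(n_eH_\pm+EF_\pm)'=F_\pm .
\]
Hence $n_eH_\pm+EF_\pm\ge n_e(y_\pm)>0$ on $I$. The conclusion now follows from the representation
\[
\mathcal W\,(H,F)(y)=(H_+,F_+)(y)\int_{y_-}^yH_-g+(H_-,F_-)(y)\int_y^{y_+}H_+g.\qedhere
\]
\end{proof}

We next transfer this property to the half line with the Dirichlet condition. By a \emph{profile} we mean a smooth function $\hat P$ on $[-1,\infty)$ with the following properties: it equals $\tilde P$ on $[-1,0]$; $(\hat P,\hat P')\to(1,0)$ at infinity; the functions $\check n_e,\check v$ defined from it by \eqref{Pv} take values in $[\frac12,2]$; and $\check v-1\in L^2$. Below, $\CL$ is the operator with the coefficients $\check n_e,\check v$.

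\begin{lemma}\label{static}
There is $\zeta_0>0$ such that the following holds for every profile. Let $n\ge0$ be bounded, $n-1\in L^2$, $z=\int_0^xn$, and suppose that the corresponding potential has $|\zeta|<\zeta_0$. Let $\hat k,\rho\in C^2([-1,\infty))$ and $w\in C([0,\infty))$ be $O(z^{-2})$, with $\hat k',\rho'\to0$ at infinity. Assume that
\begin{gather*}
\hat k=k\ \text{ on }[-1,0],\qquad\rho\ge0,\qquad\CL\rho\ge0,\qquad\rho'(-1)\le0,\\
w\ge0\quad\text{and}\quad|w-\CL\hat k|\le\CL\rho\quad\text{on }[0,\infty).
\end{gather*}
Then
\begin{equation}\label{stat}
\int_0^\infty\big\{w(P-\hat P)+\hat k(v-\check v)+\rho|v-\check v|\big\}dz\ge-\tilde U\tilde E_b\zeta-C\phi_b\zeta^2-C|\zeta|\max_{[-1,0]}\rho .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\max\{n,\epsilon\}$ tend to $n$ in $L^1\cap L^2$ as $\epsilon\to0$. By Lemma \ref{LPoisson} and dominated convergence we may therefore assume $\inf n>0$. Write $f=P-\hat P$ and $\nu=v-\check v\in L^2$. At $z=0$ we have $f=-\tilde E_b\zeta-\zeta^2/2$ and $f'=-\zeta$.

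Extend $f$ to $[-1,0]$ by the cubic that matches these values and has $f(-1)=f'(-1)=0$. For large $R$, replace $f$ on $[R,R+1]$ in the same way by the cubic with $f(R+1)=f'(R+1)=0$. If $\zeta_0$ is small, \eqref{Pv} defines a positive $v$ on $I=[-1,R+1]$, and $\|\nu\|_{L^2(I)}$ is bounded as $R\to\infty$.

Now $P$ and $\hat P$ have the same field at both ends of $I$. Let $q$ and $q_1$ solve $\CL q=-\nu$ and $\CL q_1=|\nu|$ with Neumann conditions. Proposition \ref{convex} and the maximum principle give
\[
f\ge q,\qquad|q|\le q_1,\qquad q(-1)\le f(-1)=0 .
\]
Also, $q$ and $q_1$ are bounded in $H^1(I)$ as $R\to\infty$. Put $w=\omega=\CL k$ on $[-1,0]$. Since $k'(-1)<0$ and $\rho'(-1)\le0$, Green's formula yields
\begin{align*}
\int_Iwf&\ge\int_Iq\,\CL\hat k-\int_Iq_1\CL\rho\\
&=-\int_I(\hat k\nu+\rho|\nu|)+\frac{qk'-q_1\rho'}{\tilde n_e}(-1)+o(1)\ge-\int_I(\hat k\nu+\rho|\nu|)+o(1).
\end{align*}
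Letting $R\to\infty$, we get $\int_{-1}^\infty(wf+\hat k\nu+\rho|\nu|)\ge0$.

On $[-1,0]$ we have $\nu=-\CL f+O(\zeta^2)=O(|\zeta|)$. Using $k=-J\tilde E$, $k'=-J(1-\tilde v\tilde n_e)$ and $k+|k'|\le C\phi_b$, we find
\[
\int_{-1}^0(\omega f+k\nu)=\frac{kf'-fk'}{\tilde n_e}(0)+O(\phi_b\zeta^2)=\tilde U\tilde E_b\zeta+O(\phi_b\zeta^2).
\]
Subtracting this contribution proves \eqref{stat}.
\end{proof}

\section{Energy estimates under the Bohm criterion}\label{sec3}

In this section we prove Theorem \ref{thm1}. Fix an entropy solution. Its mass coordinate
\[
Y(t,x)=\int_0^xn\,dx'+\int_0^tj\,dt'
\]
is locally Lipschitz, with $Y_x=n$ and $Y_t=-nu$. We compare the solution with a \emph{reference} $(\hat v,\hat u,\hat P,\hat\phi)(t,y)$, evaluated at $y=Y(t,x)$. The subscripts $t,y$ on hatted functions refer to these variables. We put
\[
\hat p=T_\infty\hat v^{-\gamma},\qquad\hat T=\hat p\hat v,\qquad\hat U=-\hat u_b,\qquad\delta f=f-\hat f .
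\]
The relative energy, the wall dissipation and the interior dissipation are
\begin{align}
\eta&=\tfrac12n(\delta u)^2+c_v\hat Tn\Phi(T/\hat T)+\hat p\Lambda(n\hat v),\notag\\
\CE&=\int\big\{\eta+\tfrac12E^2+e^{-\hat\phi}\Lambda(n_ee^{\hat\phi})\big\}dx,\notag\\
\CB&=Q-\hat U\Pi+\big(\tfrac12\hat U^2-c_p\hat T_b\big)j-\hat T_bS+\hat U\hat p_b,\label{defB}\\
\CD&=\int\hat u_y\,\hat p\,\big\{\Phi(p/\hat p)+\gamma\Phi(v/\hat v)\big\}dy .\notag
\end{align}

To choose the reference, fix $\tau>0$ and a small constant $\alpha\le\min\{1,J/2\}$. For $0\le t\le\tau$ define
\[
A(t)=\int_0^t(j-J)\,dt',\qquad a(t)=\inf_{0\le t'\le\tau}\{A(t')+\alpha|t-t'|\},\qquad\theta=A-a\ge0 .
\]
Let $N=\{\theta>0\}$ and $M=\CM(\dot a\ind_{[0,\tau]})$, where $\CM$ is the uncentered maximal operator and a dot now means $d/dt$. Then $|\dot a|\le M\le\alpha$ a.e. Set $z=z(t,y)=y-Jt-a(t)$, so that $z=\theta+\int_0^xn$ at $y=Y(t,x)$. Our reference is
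\begin{equation}\label{ref}
(\hat v,\hat P,\hat\phi)=(\tilde v,\tilde P,\tilde\phi)(z),\qquad\hat u=\tilde u(z)+r,\qquad r=\int_0^t\dot a(t')\,\omega(z(t',y))\,dt' .
\end{equation}

\begin{proposition}\label{apriori}
Under the assumptions of Theorem \ref{thm1}, for a suitable $\alpha$ and all $\tau\in(0,\infty]$,
\[
\operatorname*{ess\,sup}_{0<t<\tau}\CE(t)+\int_0^\tau\big\{\CB+\CD+\zeta^2+\Gamma(j-J)+M^2+\ind_N\big\}dt\le C(1+\CE_0).
\]
\end{proposition}

The proof is given after three lemmas. The first one applies to \eqref{ref}, to the reference of Section \ref{sec4}, and to the constant reference $(1,u_\infty,1,0)$. Each of these is the sum of a $C^1$ function of $(t,y)$ and a smooth function of $(t,z)$, so the chain rule applies. Each differs from the constant reference by $O(y^{-2})$, together with its first derivatives.

\begin{lemma}\label{Lid}
Let
\[
\CH=\int\big\{\eta+\tfrac12E^2+\Lambda(n_e)+\hat P-1+n\hat\phi\big\}dx+\phi_bE_b .
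\]
Then
\begin{equation}\label{id}
\dot\CH+\CB+\CD+\CI\le\CR,
\end{equation}
where, with $G=\hat p\{\gamma\,\delta v/\hat v-(\gamma-1)s\}$,
\begin{align*}
\CI&=\int(\hat u_y\,\delta P-\hat P_t\,\delta v)\,dy-\hat U(P_b-\hat P_b)-j(\phi_b-\hat\phi_b),\\
\CR&=\int\big\{(\hat u_y-\hat v_t)G-(\hat u_t+\hat p_y+\hat P_y)\,\delta u+\hat v\hat P_t+\hat\phi_t\big\}dy .
\end{align*}
The inequality holds in distributions. It may be integrated, against a smooth positive weight, from $0$ to any Lebesgue point of $t\mapsto(n,nu,W,ns)\in L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
We have $\eta=W-\hat u\,nu+(\frac12\hat u^2-c_p\hat T)n-\hat T\,ns+\hat p$. Combine the four relations of Definition \ref{def} with these multipliers, and use $c_p\hat T_t=\hat v\hat p_t$. This gives
\[
\eta_t+(u\eta+\delta p\,\delta u)_x\le n\,\delta u\,E-n\big\{\hat u_y\,\delta p+\hat T_ts+(\hat u_t+\hat p_y)\delta u\big\}+\hat p_t(1-n\hat v),
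\]
with the flux $-\CB$ at $x=0$. The flux is integrable in $x$, so we may integrate over $\R_+$.

Since $(\gamma-1)s=\log(p/\hat p)+\gamma\log(v/\hat v)$, we have
\[
\hat p_t\,\delta v-\hat T_ts=-\hat v_tG,\qquad\delta p+G=\hat p\{\Phi(p/\hat p)+\gamma\Phi(v/\hat v)\}.
\]
By \eqref{field} and $nE=-P_x$,
\[
\int n\,\delta u\,E\,dx+\frac d{dt}\Big\{\int\big(\tfrac12E^2+\Lambda(n_e)\big)dx+\phi_bE_b\Big\}=\phi_bj+u_\infty+\hat UP_b-\int\hat u_yP\,dy .
\]
Finally, the continuity equation and an integration by parts give
\begin{align*}
\frac d{dt}\int(\hat P-1+n\hat\phi)\,dx&=\int\hat P_t\,dx+\int(\hat\phi_t-u\hat P_y)\,dy-j\hat\phi_b\\
&=\int\big(\hat P_t\,\delta v+\hat v\hat P_t+\hat\phi_t-\hat P_y\,\delta u+\hat u_y\hat P\big)dy-j\hat\phi_b-u_\infty-\hat U\hat P_b .
\end{align*}
Adding these relations yields \eqref{id}.
\end{proof}

\begin{lemma}\label{Lshift}
For $\beta(t)=1$, and for $\beta(t)=(|t|+\ell)^{-1/2}$ with any $\ell>0$,
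\begin{equation}\label{shift}
\int_0^\tau(M^2+\ind_N)\beta\,dt\le C\alpha^{-2}\int_0^\tau\Gamma(j-J)\beta\,dt .
\end{equation}
Moreover, $\theta\le C\alpha^{-1}\int_0^\tau\Gamma(j-J)dt$, and for $z\ge0$,
\begin{equation}\label{rest}
|r|\le CM(\tilde\phi(z)-\phi_*),\qquad|r_y|\le CM\omega(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=(|j-J|-\alpha/2)_+\ind_{[0,\tau]}\le C\alpha^{-1}\Gamma(j-J)$. Since
\[
\theta(t)=\sup_{t'}\{A(t)-A(t')-\alpha|t-t'|\},
\]
we have $\theta\le\int f$ and $N\subset\{\CM f>\alpha/2\}$. Off $N$, $\dot a=j-J$ a.e., so $\dot a^2\le\alpha^2\ind_N+\Gamma(j-J)$. Now \eqref{shift} follows from $\CM\beta\le C\beta$ and the inequalities of \cite{FS},
\[
\int_{\{\CM f>h\}}\beta\le\frac Ch\int|f|\,\CM\beta,\qquad\int(\CM g)^2\beta\le C\int g^2\,\CM\beta .
\]

For $t'\le t$ we have $z(t',y)\ge z+\frac J2(t-t')$. With the decreasing majorant $\varpi$ of Lemma \ref{Lsheath},
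\[
|r_y|\le\int_0^t|\dot a(t')|\,\varpi\big(z+\tfrac J2(t-t')\big)dt'\le CM(t)\int_z^\infty\varpi\le CM\omega(z).
\]
The bound for $r$ follows in the same way, with $Ck$ in place of $\varpi$.
\end{proof}

\begin{lemma}\label{Lcoer}
For the reference \eqref{ref},
\[
|\CH-\CE|\le C\sqrt{\phi_b}\,(1+\CE),\qquad\CE(0)\le C(1+\CE_0),\qquad\int\Lambda(n)\,dx\le C(1+\CE).
\]
\end{lemma}

\begin{proof}
Since $n-n_e=E_x$,
\[
\CH-\CE=\int(\hat P-e^{-\hat\phi})\,dx-\int\hat\phi_yE\,dy+(\phi_b-\hat\phi_b)E_b .
\]
Every unit interval contains a point where $E^2\le2\CE$, and $|E_x|\le n+n_e$. Hence $\|E\|_{L^\infty}\le C(1+\CE)$, and the last two terms are bounded by $C\phi_b(1+\CE)$. Next, $|\hat P-e^{-\hat\phi}|\le C(\tilde\phi-\phi_*)$ and $dx\le C\,dy+C\eta\,dx$. By Lemma \ref{Lsheath}, the first term is bounded by $C\sqrt{\phi_b}+C\phi_b\CE$.

If the reference values change by a small amount $h$, the new integrand of $\CE$ is at most $C$ times the old one plus $Ch^2$. We compare \eqref{ref} with the constant reference in this way, and use Lemma \ref{LPoisson}(iii) for the initial field. This gives the other two bounds.
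\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
First let $\tau<\infty$. By Lemma \ref{Lsheath} and the choice of $r$,
\begin{equation}\label{refid}
\begin{gathered}
\hat u_y=\omega+r_y,\qquad\hat v_t=(1+\dot a/J)\omega,\qquad-\hat P_t=(1+\dot a/J)k,\\
\hat u_t+\hat p_y+\hat P_y=0,\qquad\hat v\hat P_t+\hat\phi_t=0 .
\end{gathered}
\end{equation}
For small $\alpha$, \eqref{rest} gives $\omega/2\le\hat u_y\le2\omega$. Since $|\xi-1|+|\log\xi|\le C(\Phi(\xi)+\sqrt{\Phi(\xi)})$ and $\int\omega\,dy\le C\phi_b$, we obtain
\begin{equation}\label{Rest}
|\CR|\le CM\int\omega(|\delta v|+|s|)\,dy\le CM\big(\CD+\sqrt{\phi_b\CD}\big)\le\tfrac14\CD+C\phi_bM^2 .
\end{equation}
At the wall, $|\hat U/\hat v_b-J|\le C\phi_bM$. So Lemma \ref{Lwall} gives
\begin{equation}\label{Best}
\CB\ge0,\qquad\CB\ge c\,\Gamma(j-J)-C\phi_b^2M^2 .
\end{equation}

We estimate $\CI$ in two cases. Suppose first that $t\notin N$ and $|\zeta|<\zeta_0$. Then $z=\int_0^xn$ and $\hat\phi_b=\phi_b$. Apply Lemma \ref{static} with $\hat P=\tilde P$, $w=\hat u_y$, $\hat k=k$ and $\rho=CMk$, for which $\CL\rho=CM\omega\ge|r_y|$. We have
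\[
-\hat U(P_b-\hat P_b)=\hat U\big(\tilde E_b\zeta+\tfrac12\zeta^2\big),\qquad|\hat U-\tilde U|\le C\phi_bM .
\]
Thus the term $\tilde U\tilde E_b\zeta$ cancels, and as in \eqref{Rest},
\begin{equation}\label{Igood}
\CI\ge c\zeta^2-C\phi_bM|\zeta|-CM\int\omega|\delta v|\,dy\ge\tfrac c2\zeta^2-\tfrac14\CD-C\phi_bM^2 .
\end{equation}

At all other times we use only $v\ge0$ and $P\ge-E_b^2/2$, see Lemma \ref{LPoisson}. Both $\hat u_y$ and $-\hat P_t$ are nonnegative, with integrals at most $C\phi_b$. Hence
\begin{equation}\label{Ibad}
\CI\ge\tfrac12\hat UE_b^2-C\phi_b(1+E_b^2+j\ind_N)\ge c\zeta^2-C\phi_b(1+j\ind_N).
\end{equation}
If $t\notin N$, then $|\zeta|\ge\zeta_0$, and the error is absorbed by $c\zeta^2$ for small $\phi_b$. If $t\in N$, we use $j\le C+\Gamma(j-J)$.

Substituting \eqref{Rest}--\eqref{Ibad} into \eqref{id}, we conclude that
\begin{equation}\label{key}
\dot\CH+c\big\{\CB+\CD+\zeta^2+\Gamma(j-J)\big\}\le C\phi_b(M^2+\ind_N).
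\end{equation}
We now fix $\alpha$, and then take $\delta_0$ small compared with $\alpha^2$. Integrating \eqref{key} over $(0,\tau)$ and using Lemmas \ref{Lshift} and \ref{Lcoer}, we bound the time integral in the proposition for a.e.\ $\tau$. In particular $\int_0^\infty\Gamma(j-J)dt\le C(1+\CE_0)$. Therefore $a$ is finite also for $\tau=\infty$, and the right-hand side of \eqref{key} has integral at most $C(1+\CE_0)$ for every $\tau\le\infty$. Integrating \eqref{key} up to $t<\tau$ completes the proof.
\end{proof}

\begin{lemma}\label{Lclose}
For all $L,\epsilon>0$ there is $\delta>0$ such that, if $t\notin N$ and $\CD+\zeta^2\le\delta$, then
\[
\|n-\tilde n\|_{L^1(0,L)}+\|\phi-\tilde\phi\|_{C^1([0,L])}+\int_0^L\min\{1,|p-\tilde p|\}\,dx\le\epsilon,
\]
where the sheath is evaluated at $x$.
\end{lemma}

\begin{proof}
Let $X(z)=\int_0^z\tilde v$ be the position function of the sheath, and fix $z_1$ with $X(z_1)>L+1$. On $[0,z_1]$ the weight $\omega$ has a positive lower bound. So $\int_0^{z_1}(|\delta v|+|\delta p|)dz$ is small when $\CD$ is small.

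Since $|\delta v|\,dz=|(x-X(z))_x|\,dx$, the difference $x-X(z)$ is uniformly small for $z\le z_1$. In particular this range covers $0\le x\le L$. The bounds for $n$ and $p$ follow. The bound for $\phi$ follows from continuous dependence for the equation $\phi_{xx}=n-e^{-\phi}$ with the Cauchy data $(\phi_b,\tilde E_b+\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\tau=\infty$ in Proposition \ref{apriori}. This gives \eqref{t1a}. The bound on $\CE$ controls $\Lambda(n)$, $nu^2$ and $p$ in $L^\infty_tL^1_{\rm loc}$.

Consider the translates of the solution by times $t_i\to\infty$, on a bounded time interval. By Lemma \ref{Lclose}, locally in $x\ge0$, $n\to\tilde n$ in $L^1$ and $p\to\tilde p$ in measure. Also $j\to J$ in $L^1$. Since $-nu=j+\partial_t\int_0^xn$, we have $nu\to-J$ against smooth test functions.

By the continuity equation and the local bound on $nu$, we get $n(t)\to\tilde n$ in distributions as $t\to\infty$. By Lemma \ref{LPoisson}(iii) and the equi-integrability of $n(t)$, the family $\phi(t)$ is precompact in $C^1_{\rm loc}([0,\infty))$. Any limit solves $\phi_{xx}=\tilde n-e^{-\phi}$ with $\phi(0)=\phi_b$ and has $\int(E^2+\Lambda(n_e))dx<\infty$. So it tends to zero at infinity, and it equals $\tilde\phi$ by the maximum principle. This proves the convergence of $\phi$, and hence that of $P$.

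It remains to treat $u$ and $p$. Lemma \ref{Lwall}, with $\hat U+h$ in place of $\hat U$, gives for every $h>0$
\[
\Pi\le\hat Uj+\hat p_b+\CB/h+jh/2 .
\]
Along the translates, $\CB$, $M$ and $\ind_N$ tend to zero in $L^1$. Therefore $(\Pi-J\tilde U-\tilde p_b)_+\to0$ in $L^1$.

Test the momentum equation $(nu)_t+(nu^2+p+P)_x=0$ with $\chi_1(t)\chi_2(x)$, where $\chi_1\ge0$ and $\chi_2$ are smooth cutoffs with $\chi_2(0)=1$ and $\chi_2'\le0$. As $\tilde n\tilde u^2+\tilde p+\tilde P$ is constant, we obtain
\[
\limsup_{i\to\infty}\iint\chi_1|\chi_2'|\,(nu^2+p-\tilde n\tilde u^2-\tilde p)\,dxdt\le0 .
\]
Here $nu^2-\tilde n\tilde u^2$ may be replaced by $n(u-\tilde u)^2$, by the convergence of $n$ and $nu$. Moreover $(p-\tilde p)_-\to0$ in $L^1$. Thus $\iint\chi_1|\chi_2'|\,(n|u-\tilde u|^2+|p-\tilde p|)\to0$, which proves \eqref{t1b}.
\end{proof}

\section{Energy estimates below the Bohm speed}\label{sec4}

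In this section we prove Theorem \ref{thm2}. We add to the reference a smooth rarefaction wave, built from the Burgers equation as in \cite{MN}. Here $J=\lambda(v_*)$, and $b:=\lambda(1)-J$ satisfies $0<b\le C\phi_b$.

Fix $\ve\in(0,1)$, let $\tau$ be large, and put $\ell=\ve\tau$. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Solve $\xi_t+\xi\xi_z=0$ with $\xi(0,z)=b\chi_0(z/\ell)$, and define functions of $(t,z)$ by
\[
\lambda(v^r)=J+\xi,\quad u^r=u_\infty-\int_1^{v^r}\lambda,\quad P^r=1/v^r,\quad\phi^r=\log v^r,\quad\omega^r=u^r_z .
\]
When $z=y-Jt$, they solve $v_t=u_y$, $u_t+(T_\infty v^{-\gamma}+v^{-1})_y=0$. They take the edge values for $z\le\ell$ and the far-field values for $z\ge2\ell+bt$. For $t\le\tau$, the method of characteristics and scaling give
\begin{equation}\label{fan}
0\le\omega^r\le\frac C{t+\ell},\qquad\int\omega^rdz\le C\phi_b,\qquad|\partial_z^iv^r|\le C_\ve\tau^{-i}\quad(1\le i\le3).
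\end{equation}
Constants $C_\ve$ may depend on $\ve$ and $\CE_0$, but not on $\tau$. With $a$, $z$ and $r$ as in Section \ref{sec3}, and $P_*=1/v_*$, the reference is now
\[
\hat f=\tilde f(z)+f^r(t,z)-f_*\quad(f=v,P,\phi),\qquad\hat u=\tilde u(z)+r+u^r(t,z)-u_* .
\]

\begin{proposition}\label{apriori2}
Under the assumptions of Theorem \ref{thm2}, for a suitable $\alpha$ and all sufficiently large Lebesgue points $\tau$,
\[
\CE(\tau)+\int_0^\tau\big\{\CD+\zeta^2+\Gamma(j-J)+\ind_N\big\}dt\le C\sqrt\ve\,\tau+C_\ve .
\]
\end{proposition}

\begin{proof}
We follow the proof of Proposition \ref{apriori} and record the new terms. Put $\varrho=(z+\ell)^{-2}$ and $k^r=\omega^r/(v^r)^2$. For $z\le\ell$ the reference coincides with \eqref{ref}. For $z\ge\ell$ the sheath differs from the edge state by $O(\varrho)$, together with its derivatives. Hence \eqref{refid} becomes
\begin{gather*}
\hat u_y=\omega+r_y+\omega^r,\qquad\hat v_t=(1+\dot a/J)\omega+(1+\dot a/\lambda(v^r))\omega^r,\\
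-\hat P_t=(1+\dot a/J)k+(1+\dot a/\lambda(v^r))k^r,\\
\hat u_t+\hat p_y+\hat P_y=-\dot a\,\omega^r+O(\varrho),\qquad\hat v\hat P_t+\hat\phi_t=O(\varrho).
\end{gather*}
The proof of Lemma \ref{Lcoer} still gives $|\CH-\CE|\le C\sqrt{\phi_b}(1+\CE)$, and now $\CE(0)\le C(1+\CE_0+\ell)$. Off $N$ the wall values of the reference are as before. On $N$ they are within $C\phi_b$ of the edge state. So \eqref{Best} holds with $M^2+\ind_N$ in place of $M^2$, and \eqref{Ibad} is unchanged.

For large $\tau$, the function $\hat P(t,\cdot)$ is a profile. By \eqref{Pv}, \eqref{fan} and Lemma \ref{Lsheath},
\[
|\check v-\hat v|+|\CL k-\omega|+|\CL k^r-\omega^r|\le C_\ve\varrho,\qquad\CL\varrho\ge\varrho/2 .
\]
Thus, when $t\notin N$ and $|\zeta|<\zeta_0$, Lemma \ref{static} applies with
\[
w=\hat u_y,\qquad\hat k=k+k^r,\qquad\rho=CMk+C'_\ve\varrho
\]
for a large $C'_\ve$. Consequently \eqref{Rest} and \eqref{Igood} hold up to the additional error
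\begin{equation}\label{extra}
CM\int\omega^r(|\delta u|+|\delta v|+|s|)\,dy+C_\ve\int\varrho\,(1+|\delta u|+|\delta v|+|s|)\,dy .
\end{equation}

We have $|\delta u|+|\delta v|+|s|\le C(\sqrt{\eta v}+\eta v)$ and $\int\eta v\,dy\le\CE$. By \eqref{fan}, the expression \eqref{extra} is at most
\[
CM\Big(\sqrt{\frac{\phi_b\CE}{t+\ell}}+\frac{\CE}{t+\ell}\Big)+C_\ve\Big(\frac1\tau+\frac{\CE}{\tau^2}\Big).
\]
Recall that $M\le\alpha$. We take $\alpha$ small, then $\delta_0$ small, and then $\tau$ large. In place of \eqref{key} we obtain
\[
\dot\CH+c\big\{\CD+\zeta^2+\Gamma(j-J)\big\}\le C\sqrt{\phi_b}\,(M^2+\ind_N)+\frac{\CE}{4(t+\ell)}+\frac{C_\ve}\tau .
\]

Multiply this by $\beta=(t+\ell)^{-1/2}$ and integrate over $(0,\tau)$. Since $\CH\ge\frac12\CE-1$, the term containing $\CE$ is absorbed by $-\dot\beta\CH$, up to $C_\ve\beta/\tau$. The term containing $M^2+\ind_N$ is absorbed by \eqref{shift}. Therefore
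\[
\beta(\tau)\CE(\tau)+\int_0^\tau\beta\big\{\CD+\zeta^2+\Gamma(j-J)+\ind_N\big\}dt\le C\ell^{1/2}+C_\ve\tau^{-1/2}.
\]
As $\beta\ge(2\tau)^{-1/2}$ on $[0,\tau]$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{Lclose} remains valid as soon as $\ell>z_1$. We combine it with Proposition \ref{apriori2} and Chebyshev's inequality. Letting $\tau\to\infty$ and then $\ve\to0$ gives \eqref{t2a}.

In the mass variable $\sigma=\tau^{-1}\int_0^xn$, the centered wave is given by $\lambda(\bar v(\sigma))=J+\min\{\sigma,b\}$. Its position function is $\bar X(\sigma)=\int_0^\sigma\bar v$, because $\frac{d}{d\sigma}(\bar u+\bar v\lambda(\bar v))=\bar v$ for $0<\sigma<b$.

At time $\tau$ we have $|\xi-\min\{z/\tau,b\}|\le2\ve$. So the reference differs from the centered wave at $\sigma$ by at most $C(\ve+\theta/\tau+(1+z)^{-2})$. Lemma \ref{Lshift} and Proposition \ref{apriori2} give $\theta/\tau\le C\sqrt\ve+o(1)$. Let $\bar\eta$ be the density $\eta$ taken relative to the centered wave at $\sigma$. It does not depend on $\ve$, and the change of reference in the proof of Lemma \ref{Lcoer} shows that
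\[
\limsup_{\tau\to\infty}\frac1\tau\int_0^{L\tau}\bar\eta\,dx\le C(1+L)\sqrt\ve .
\]
Hence this limit is zero. In particular $\tau^{-1}\int_0^{L\tau}|1-n\bar v(\sigma)|\,dx\to0$, so $\bar X(\sigma)-x/\tau\to0$ uniformly on $[0,L\tau]$. We may therefore evaluate the centered wave at $x/\tau$, which gives \eqref{t2b}.
\end{proof}

\section{Appendix}

We collect here the basic facts used above, and then construct the solutions of Theorem \ref{thm3}.

\begin{lemma}\label{Lsheath}
As a function of $z\ge-1$, the sheath satisfies
\[
\tilde u=-J\tilde v,\quad(\tilde p+\tilde P)'=J\omega,\quad k=J\tilde P',\quad\CL k=\omega,\quad k'<0,\quad c\,\omega\le k\le C\omega,
\]
where $\CL$ has the coefficients of the sheath, and
\[
|k'|+|k''|\le Ck,\qquad k+\int_z^\infty\omega\le C(\tilde\phi-\phi_*)\le C\min\{\phi_b,(2+z)^{-2}\}.
\]
There is a decreasing function $\varpi\ge|\omega'|$ with $\int_z^\infty\varpi\le C\omega(z)$.
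\end{lemma}

\begin{proof}
Let $\mu=J^2-\gamma T_\infty\tilde v^{-\gamma-1}$. It increases with $\tilde v$, and $\tilde v^2\mu\ge1$ because the edge state satisfies the Bohm criterion. By \eqref{sheath}, $d\tilde\phi/d\tilde v=\tilde v\mu$. Thus
\[
V''=e^{-\phi}(1-1/f),\qquad f=\tilde v^3\mu e^{-\phi},\qquad f(\phi_*)\ge1,\qquad\frac{d\log f}{d\phi}\ge\frac3{\tilde v^2\mu}-1 .
\]
As long as $\tilde v^2\mu\le2$, the last derivative is at least $\frac12$. Afterwards $f\ge\frac32$, provided $\phi-\phi_*$ is small. Hence $c(\phi-\phi_*)\le V''\le1$ in the relevant range. It follows that
\[
c(\phi-\phi_*)^3\le V\le\tfrac12(\phi-\phi_*)^2,\qquad V'^2\le2V .
\]

The stated bounds now follow from
\[
\tilde\phi'=-\tilde v\sqrt{2V},\qquad k=J\sqrt{2V}=\mu\omega,\qquad k'=-J\tilde vV',
\]
with $\varpi=C(V'(\tilde\phi)+k^2)$. The momentum equation says that $J^2\tilde v+\tilde p+\tilde P$ is constant. Differentiating \eqref{Pv} gives $\CL\tilde P'=-\tilde v'=\omega/J$.
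\end{proof}

\begin{lemma}\label{LPoisson}
Let $n\ge0$ be bounded, with $n-1\in L^2$.

(i) The Poisson equation has a unique solution $\phi\in H^2$ with $\phi(0)=\phi_b$. When $n-1$ ranges over a bounded set of $L^2$, $\phi$ is bounded in $H^2$, and $n\mapsto\phi$ is Lipschitz from $(H^1)'$ to $H^1$ and from $L^2$ to $H^2$.

(ii) $P\ge-E_b^2/2$ on $\R_+$.

(iii) $\int(E^2+\Lambda(n_e))dx+\|E\|_{L^\infty}\le C\big(1+\int\Lambda(n)dx\big)$.

(iv) For an entropy solution,
\begin{equation}\label{field}
\frac d{dt}\Big\{\int\big(\tfrac12E^2+\Lambda(n_e)\big)dx+\phi_bE_b\Big\}=\phi_b(j+u_\infty)-\int(nu-u_\infty)E\,dx .
\end{equation}
\end{lemma}

\begin{proof}
(i) Minimize $I_n[\phi]=\int\{\frac12\phi_x^2+(n-1)\phi+e^{-\phi}-1+\phi\}dx$ subject to $\phi(0)=\phi_b$. Let $I_0=\int(\phi_x^2+\Gamma(\phi))dx$. Nash's inequality for $(|\phi|-1)_+$ gives $\|\phi\|_{L^2}\le C(I_0^{1/2}+I_0^{5/6})$, so $I_n$ is coercive. The Lipschitz bounds follow by testing the difference of two equations with the difference of their solutions.

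(ii) Suppose $P(x_1)<0$, so that $E(x_1)\ne0$. Recall that $P_x=-nE$. If $E(x_1)>0$, then $E$ stays positive and $P$ is nonincreasing for $x>x_1$, which contradicts $P\to1$. If $E(x_1)<0$, the same argument to the left gives $P(x_1)\ge P_b\ge-E_b^2/2$.

(iii) Multiply the equation by $\phi=-\Lambda'(n_e)$ and use the convexity of $\Lambda$. This gives $\int(E^2+\Lambda(n_e))\le\int\Lambda(n)-\phi_bE_b$. Moreover, $\|E\|_{L^\infty}\le C+C\int(E^2+\Lambda(n)+\Lambda(n_e))$, as in Lemma \ref{Lcoer}. The claim follows since $\phi_b$ is small.

(iv) The quantity in braces equals $-\min I_n$. By the continuity equation, $n$ is locally Lipschitz in time with values in $(H^1)'$. By (i), the derivative of $-\min I_n$ is $-\langle n_t,\phi\rangle$, which is the right-hand side of \eqref{field}.
\end{proof}

\begin{lemma}\label{Lwall}
Let $(j,\Pi,Q,S)\in\CK$. Let $\CB$ be given by \eqref{defB} with wall values $\hat v,\hat T,\hat p,\hat U$ such that $\hat U\ge(\gamma\hat T)^{1/2}$. Then, with $\hat J=\hat U/\hat v$,
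\[
\CB\ge\hat T\hat J\,\Lambda(j/\hat J).
\]
\end{lemma}

\begin{proof}
The left-hand side is affine in the fluxes and the right-hand side is convex. So it suffices to consider a single state with $U^2\ge\gamma T$. For such a state, $\CB=\hat T\hat J\Lambda(j/\hat J)+j\Psi$, where
\[
\Psi=\tfrac12(U-\hat U)^2+c_p(T-\hat T)-\hat T\log\frac{T^{c_v}U}{\hat T^{c_v}\hat U}-\frac{\hat UT}U+\hat T .
\]
Along a curve $T^{c_v}U=\text{const}$ we have $d\Psi/dU=(U-\hat U)(1-\gamma T/U^2)$. Hence the minimum over the part of this curve where $U^2\ge\gamma T$ is attained either at $U=\hat U$ or at a sonic point with $U>\hat U$.

Along the sonic curve $T=U^2/\gamma$, for $U\ge\hat U$,
\[
\frac{d\Psi}{dU}=\frac{\gamma+1}{\gamma-1}\Big(U-\frac{\hat T}U\Big)-\frac{\gamma+1}\gamma\hat U\ge0 .
\]
So we may assume $U=\hat U$, and there $\Psi=c_v\hat T\Phi(T/\hat T)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
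Consider the isentropic Euler equations with $p=T_\infty n^\gamma$. Put $R(n)=2c_v\sqrt{\gamma T_\infty}\,n^{(\gamma-1)/2}$, and let
\[
\eta^g=n\int_{-1}^1g(u+R(n)\xi)(1-\xi^2)^{\frac{3-\gamma}{2(\gamma-1)}}d\xi
\]
be the weak entropies, with fluxes $q^g$. We use two results from \cite{Di2,LPT,LPS}, valid for all $\gamma>1$.

(a) Bounded data on $\R$ generate a global weak solution such that $\eta^g_t+q^g_x\le0$ for all convex $g$, with the initial data included. The supremum of $|u|+R(n)$ over $\{n>0\}$ never exceeds its initial value.

(b) Suppose that along a sequence $n$ and $u$ are uniformly bounded, and $\eta^g_t+q^g_x$ is precompact in $H^{-1}_{\rm loc}$ for every $g\in C^2$. Then $(n,nu)$ converges a.e.\ along a subsequence.

\emph{Step 1: approximation.} Let $h>0$ and $t_i=ih$, and let $C_1$ be a large constant. At time $t_i$ we set $n=0$ on $x<0$ and solve the Poisson equation on $x>0$. We then add to $u$ the quantity $h\phi_x$, with $\phi_x$ truncated at $\pm C_1(1+t_i)$. Finally we evolve by (a) up to $t_{i+1}$.

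On each finite time interval, $n$ and $u$ are bounded uniformly in $h$. Let $\CE^h=\int_0^\infty\eta\,dx$, taken relative to the constant reference. It increases by at most $Ch$ in each Euler step. By Lemma \ref{LPoisson}(iii), it increases by at most $Ch(1+\CE^h)$ at each $t_i$. So $\CE^h$ is bounded as well.

Each velocity increment changes $\eta^g$ by $O(h)$. Thus $\eta^g_t+q^g_x$ is a locally bounded family of measures on $x>0$, first for convex $g$ and then for all $g\in C^2$. Murat's lemma \cite{Mu} and (b) give a subsequence converging a.e. By Lemma \ref{LPoisson}(i) the potentials converge locally in $C^1$. The limit satisfies the mass and momentum equations and the energy inequality, with the truncated force. We set $u=u_\infty$ on the vacuum.

\emph{Step 2: the wall.} In the $i$-th step, average the mass, momentum and energy fluxes over $0<x<\epsilon$, and take a weak-$*$ limit as $\epsilon\to0$. The resulting traces serve as boundary fluxes on both sides of $x=0$. Let $(j_i,\Pi_i,Q_i)$ be their time averages over the step, with the signs of Definition \ref{def}. We claim that $(j_i,\Pi_i,Q_i',0)\in\CK$ for some $Q_i'\in[0,Q_i]$.

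At the end of the step, the gas in $x<0$ has mass $hj_i$, momentum $-h\Pi_i$ and energy at most $hQ_i$. This proves the claim if $j_i=0$.

Let $j_i>0$. The minimum of $m^2/n+p(n)$ over $n$ is a convex function of $m$ and is attained at the sonic state. By Jensen's inequality, there is therefore an isentropic state of sonic or supersonic outflow with the fluxes $j_i$ and $\Pi_i$. Let $Q_i'$ be its energy flux. The centered rarefaction wave $(n^\circ,u^\circ)$ from the vacuum to this state lies in $x\le0$. The relative energy with respect to this wave has the production term
\[
-u^\circ_x\big\{n(u-u^\circ)^2+p(n)-p(n^\circ)-p'(n^\circ)(n-n^\circ)\big\}\le0,
\]
cf.~\cite{CC}. On $x<0$ it vanishes at the start of the step, and by \eqref{defB} its total influx through $x=0$ is $h(Q_i-Q_i')$. Hence $Q_i\ge Q_i'$, as claimed.

Replacing the traces by their averages changes the weak formulation by $O(h)$, and lowering $Q_i$ preserves the energy inequality. Since $\CK$ is closed and convex, the weak-$*$ limit of $(j_i,\Pi_i,Q_i',0)$ takes values in $\CK$.

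\emph{Step 3: removal of the truncation.} By Lemma \ref{LPoisson}(i), the norm $\|\phi_x(t)\|_{L^\infty}$ of the limit is continuous in $t$. As long as it is less than $C_1(1+t)$, the limit is an entropy solution.

On that interval apply Lemma \ref{Lid} with the constant reference. Then $\CD=\CR=0$ and $\CI\ge-\phi_bj$. Since $u_\infty<-\sqrt{\gamma T_\infty}$, Lemma \ref{Lwall} gives $\CB\ge c\,\Gamma(j+u_\infty)$. Thus $\dot\CH\le C$. As $\CH=\CE+\phi_bE_b$ and $\|E\|_{L^\infty}\le C(1+\CE)$, we obtain
\[
\|\phi_x(t)\|_{L^\infty}\le C(1+\CE_0+t),
\]
with $C$ independent of $C_1$. For $C_1>C(1+\CE_0)$ the truncation is never active, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Ration. Mech. Anal. 86 (1984).
\bibitem{Am} A. Ambroso, Stability for solutions of a stationary Euler-Poisson problem, Math. Models Methods Appl. Sci. 16 (2006).
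\bibitem{CC} G.-Q. Chen and J. Chen, Stability of rarefaction waves and vacuum states for the multidimensional Euler equations, J. Hyperbolic Differ. Equ. 4 (2007).
\bibitem{CFL} G.-Q. Chen, H. Frid and Y. Li, Uniqueness and stability of Riemann solutions with large oscillation in gas dynamics, Comm. Math. Phys. 228 (2002).
\bibitem{CP} S. Cordier and Y.-J. Peng, Syst\`eme Euler-Poisson non lin\'eaire. Existence globale de solutions faibles entropiques, RAIRO Mod\'el. Math. Anal. Num\'er. 32 (1998).
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979).
\bibitem{Di1} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979).
\bibitem{Di2} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, Comm. Math. Phys. 91 (1983).
\bibitem{DYZ} R.-J. Duan, H.-Y. Yin and C.-J. Zhu, A half-space problem on the full Euler-Poisson system, arXiv:2011.02111.
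\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of conservation laws, J. Differential Equations 71 (1988).
\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971).
\bibitem{GHR} D. G\'erard-Varet, D. Han-Kwan and F. Rousset, Quasineutral limit of the Euler-Poisson system for ions in a domain with boundaries II, arXiv:1403.1189.
\bibitem{GKL} J. Giesselmann, K. Kwon and M.-G. Lee, Relative entropy technique in terms of position and momentum and its application to Euler-Poisson system, arXiv:2401.17651.
\bibitem{HZ} J. Holmer and K. Z. Zhang, Sharp lifespan and small-data gradient blow-up for the one-dimensional ion Euler-Poisson system, arXiv:2612.51136.
\bibitem{LV} N. Leger and A. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, Arch. Ration. Mech. Anal. 201 (2011).
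\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996).
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994).
\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 3 (1986).
\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997).
\bibitem{Mu} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, J. Math. Pures Appl. 60 (1981).
\bibitem{NOS} S. Nishibata, M. Ohnawa and M. Suzuki, Asymptotic stability of boundary layers to the Euler-Poisson equations arising in plasma physics, SIAM J. Math. Anal. 44 (2012).
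\bibitem{Ri} K.-U. Riemann, The Bohm criterion and sheath formation, J. Phys. D 24 (1991).
\bibitem{Su} M. Suzuki, Asymptotic stability of stationary solutions to the Euler-Poisson equations arising in plasma physics, Kinet. Relat. Models 4 (2011).
\bibitem{ST} M. Suzuki and M. Takayama, Stability and existence of stationary solutions to the Euler-Poisson equations in a domain with a curved boundary, arXiv:1910.03215.
\bibitem{STZ} M. Suzuki, M. Takayama and K. Z. Zhang, Nonlinear stability and instability of plasma boundary layers, arXiv:2208.07326.
\bibitem{YYZ} L. Yao, H.-Y. Yin and M. Zhu, The existence and asymptotic stability of plasma-sheaths to the full Euler-Poisson system, arXiv:2403.09730.
\bibitem{YZZ} H.-Y. Yin, R. Zeng and M. Zhu, The stability of sheath to the nonisentropic Euler-Poisson system with fluid-boundary interaction, arXiv:2406.11150.
\end{thebibliography}

\end{document}
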